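\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{es}[defi]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\IsoReg}{\mathsf{IsoReg}}
\newcommand{\Mod}{\mathsf{Mod}}
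\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Ob}{\mathsf{Ob}\,}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\co}{\colon}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\colim}{colim}

\title[Duality for isoregular theories]{Duality for isoregular theories and a characterisation\\ of their 2-categories of models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gambino and Tendas proved that the models of an isoregular theory form an accessible 2-category with flexible limits. We determine exactly which 2-categories arise in this way, by three intrinsic conditions, for finitary theories and for theories of any given infinite arity. We also prove counterparts of Barr's embedding theorem and of Makkai's conceptual completeness theorem, obtaining a duality between theories and their 2-categories of models. As applications, we show that the accessible 2-categories with flexible limits are precisely the 2-categories of models of infinitary isoregular theories, and we answer two questions of Kuber and Rosick\'y on ordinary definable categories.
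\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Gabriel--Ulmer duality answers two questions about finite limit theories: it says which categories are categories of models, and it recovers a theory from its models. For regular theories, the second question is answered by the theorems of Barr~\cite{Bar86} and Makkai~\cite{Mak90}, which lead to the dualities of Hu~\cite{Hu92} and of Kuber and Rosick\'y~\cite{KR18}. The first is more delicate. Categories of models of regular theories, called \emph{definable}, are described by closure properties inside a locally finitely presentable category. An intrinsic description is asked for in~\cite[Section~2.1]{KR18} and, in the additive case, in~\cite[Section~3.1]{Pre12}.

We consider these questions for the isoregular theories of Gambino and Tendas~\cite{GT26}, whose existential quantifiers have witnesses that are unique up to unique isomorphism. Lex categories, semiabelian categories, fibrations and clans are all described by such theories. The main theorem of~\cite{GT26} implies that the 2-category $\Mod(\TT)$ of models of an isoregular theory $\TT$ in $\Cat$ is accessible with flexible limits. Four problems are left open in~\cite[Section~7]{GT26}: to construct internal languages, to prove a Barr embedding, to find an exactness condition giving conceptual completeness, and to obtain a converse of the main theorem by means of infinitary theories.

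The closest earlier results describe accessible 2-categories with flexible limits as enriched injectivity classes~\cite[Section~9]{LR12} and as 2-categories of models of certain sketches~\cite[Theorem~5.15]{LT24}. These descriptions do not single out the finitary case, and they do not recover a theory from its models. The duality of~\cite{LT20} requires a base of enrichment that is regular, which $\Cat$ is not. A duality for flexible limits is discussed, and left open, in~\cite[Section~4.5]{Ten23}.

\subsection{Main results}
Let $\lambda$ be an infinite regular cardinal. The theories of~\cite{GT26} correspond to $\lambda=\omega$. Our main result (Theorem~\ref{thm:main}) is that \emph{a 2-category $\K$ is equivalent to $\Mod(\TT)$ for a $\lambda$-ary isoregular theory $\TT$ if and only if}
\begin{enumerate}[(a)]
\item \emph{$\K$ has flexible limits and $\lambda$-filtered colimits,}
\item \emph{$\K$ is the closure under $\lambda$-filtered colimits of a set of Mittag-Leffler objects, and}
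\item \emph{reduced idempotents split in $\K$.}
\end{enumerate}
Mittag-Leffler objects (Definition~\ref{def:ml}) play the role of the $\lambda$-presentable objects in Gabriel--Ulmer duality. A reduced idempotent (Definition~\ref{def:red}) is a morphism from an object to one of its reduced powers satisfying a single equation. Neither (b) nor (c) can be omitted.

The theory is recovered from the 2-category $\Def(\K)$ of 2-functors $\K\to\Cat$ that preserve the structure in~(a). For a small $\lambda$-isoregular 2-category $\C$, we show that evaluation
\[
J\co \C\longrightarrow \Def(\Mod(\C))
\]
is fully faithful (Theorem~\ref{thm:barr}), so that isoregular logic is complete for models in $\Cat$. Every object of the codomain is pointwise equivalent to one in the image. Moreover, $J$ is an equivalence exactly when every equivalence relation in $\C$ with fully faithful projections is a kernel pair (Theorem~\ref{thm:makkai}). This gives a duality (Corollary~\ref{cor:duality}). Finally, every $\lambda$-accessible 2-category with flexible limits is the 2-category of models of a $\lambda$-ary theory, for the same $\lambda$ (Corollary~\ref{cor:acc}).

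Together with Proposition~\ref{prop:internal}, these results settle the four problems above, with one amendment. For uncountable $\lambda$, the definition proposed in~\cite{GT26} asks that fully faithful regular epimorphisms be stable under $\lambda$-small products. With that definition the embedding theorem is false (Example~\ref{ex:towers}), so we ask for stability under transfinite composites, as Makkai does in dimension one.

The same arguments give an intrinsic characterisation of ordinary definable categories (Theorem~\ref{thm:ordinary}). They also show that a weakly definable category need not be definable (Example~\ref{ex:weak}), which answers a further question from~\cite[Section~2.3]{KR18}.

\subsection{Technical aspects}
Makkai's theorem rests on the fact that a suitable functor on models receives a pointwise surjection from an evaluation functor. We give a short proof of this fact, using a split equaliser attached to the small object argument (Lemma~\ref{lem:cover}). In dimension two it is not sufficient, since the surjection need not be fully faithful, and isoregular 2-categories do not have quotients of that generality.

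The key step is Proposition~\ref{prop:split}: every pointwise surjection in $\Def(\K)$ has a section after passing to a fully faithful regular epimorphism. A pseudonatural section comes from the biadjoint functor theorem. We replace it by a strict span, in the manner of Makkai's saturated anafunctors~\cite{Mak96}, and saturation forces the vertex of the span to preserve flexible limits and $\lambda$-filtered colimits up to isomorphism.

\subsection{Outline of the paper}
Section~\ref{sec:isoexact} introduces isoexact 2-categories. Section~\ref{sec:definable} establishes the two facts just mentioned, and Section~\ref{sec:duality} derives the duality from them. Section~\ref{sec:char} proves the characterisation theorem. Section~\ref{sec:app} contains applications and counterexamples.

\section{Isoexact 2-categories}\label{sec:isoexact}

\subsection{Preliminaries}
We fix $\lambda$ throughout. Limits, colimits, functors and equivalences of 2-categories are understood in the strict $\Cat$-enriched sense, and `small' means essentially small. We write $\K_0$ for the underlying category of $\K$, and $\K_\lambda$ for the full sub-2-category of $\lambda$-presentable objects. Flexible limits are generated by products, inserters, equifiers and splittings of idempotents. They include powers and iso-comma objects~\cite{BKPS89}. The $\lambda$-small limits are generated by $\lambda$-small products, equalisers and powers by~$[1]$.

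A \emph{retract equivalence} in $\Cat$ is a fully faithful functor that is surjective on objects. It has a section, so it is the coequaliser of its kernel pair. A morphism $m$ of a locally $\lambda$-presentable category is \emph{$\lambda$-pure} if, whenever $ma=bu$ with $u$ a morphism between $\lambda$-presentable objects, $a$ factors through $u$. Besides the basic theory in~\cite{AR94}, we use the following results.

\begin{enumerate}[(F1)]
\item Retract equivalences are closed in $\Cat^{[1]}$ under flexible limits~\cite[Section~9]{LR12} and, evidently, under filtered colimits.
\item If $\C$ is small with $\lambda$-small limits, the 2-category $\Lex_\lambda(\C,\Cat)$ of 2-functors preserving them is locally $\lambda$-presentable. Its limits and $\lambda$-filtered colimits are pointwise, and its $\lambda$-presentable objects are the representables. Every locally $\lambda$-presentable 2-category $\LL$ is equivalent to $\Lex_\lambda(\LL_\lambda\op,\Cat)$, and $\LL_0$ is locally $\lambda$-presentable with the same $\lambda$-presentable objects~\cite{Kel82}.
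\item A full replete subcategory of a locally $\lambda$-presentable category is closed under products, $\lambda$-filtered colimits and $\lambda$-pure subobjects if and only if it consists of the objects injective to a set of morphisms between $\lambda$-presentable objects~\cite[Theorem~2.2]{RAB02}. The objects injective to any set of morphisms form an accessible category~\cite[Theorem~4.8]{AR94}.
\item Let $U\co\K\to\K'$ be an accessible 2-functor between accessible 2-categories. If $\K$ has flexible limits and $U$ preserves them, then $U$ has a left biadjoint~\cite[Section~9.3]{BLV23}, \cite[Theorem~5.1.3]{GT26}.
\end{enumerate}

\begin{lemma}\label{lem:objects}
Let $\K$ have powers by finite categories and let $F,G\co\K\to\Cat$ preserve them. Every natural transformation $\Ob F\to\Ob G$ of functors $\K_0\to\Set$ extends uniquely to a 2-natural transformation $F\to G$.
\end{lemma}

\begin{proof}
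The nerve of $FM$ is $n\mapsto\Ob F(M^{[n]})$. Thus the given transformation induces functors $FM\to GM$, natural in $M\in\K_0$, and any 2-natural extension must have these components. A 2-cell $\phi$ between morphisms $M\to N$ corresponds to a morphism $\bar\phi\co M\to N^{[1]}$, and the arrow $(F\phi)_x$ corresponds to the object $(F\bar\phi)x$. Naturality at $\bar\phi$ therefore gives 2-naturality at~$\phi$.
\end{proof}

\subsection{Isoexact 2-categories}
We call a fully faithful regular epimorphism a \emph{cover}. A 2-category is \emph{isoregular}~\cite[Definition~2.2.2]{GT26} if it has finite limits, kernel pairs with fully faithful projections have fully faithful coequalisers, and covers are stable under pullback. A morphism whose kernel pair has fully faithful projections is called an \textsc{ffk}-morphism. A fully faithful morphism followed by a monomorphism is one. In an isoregular 2-category covers compose, and every \textsc{ffk}-morphism factors essentially uniquely as a cover followed by a monomorphism~\cite[Section~2.2]{GT26}.

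\begin{defi}\label{def:isoexact}
An isoregular 2-category is \emph{$\lambda$-isoregular} if it has $\lambda$-small limits and satisfies the following condition. Let $(A_\beta)_{\beta\le\gamma}$, with $\gamma<\lambda$, be an inverse chain in which each $A_{\beta+1}\to A_\beta$ is a cover and $A_\beta=\lim_{\alpha<\beta}A_\alpha$ at limit ordinals. Then $A_\gamma\to A_0$ is a cover.

It is \emph{$\lambda$-isoexact} if, in addition, every internal equivalence relation $E\rightrightarrows A$ with fully faithful projections is a kernel pair.
\end{defi}

Thus $\omega$-isoregular means isoregular. A 2-functor is \emph{$\lambda$-isoregular} if it preserves $\lambda$-small limits and covers. We write $\IsoReg_\lambda(\C,\E)$ for the full sub-2-category of $[\C,\E]$ that these span, and put $\Mod(\C)=\IsoReg_\lambda(\C,\Cat)$.

\begin{lemma}\label{lem:cat}
In $\Cat$, every equivalence relation with fully faithful projections is the kernel pair of a retract equivalence. The 2-category $\Cat$ is $\lambda$-isoexact, with the retract equivalences as covers.
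\end{lemma}

\begin{proof}
Such a relation on $A$ consists of equivalence relations on objects and on arrows, compatible with the category structure. Full faithfulness says that, given $f\co a\to b$, $a'\sim a$ and $b'\sim b$, there is exactly one $f'\co a'\to b'$ with $f'\sim f$. Hence the equivalence classes form a category, and the quotient functor is as required. It follows that the covers are the retract equivalences. These are defined by a right lifting property, so they are stable under pullbacks and composites of inverse chains.
\end{proof}

\subsection{Definable 2-functors}
Let $\K$ have flexible limits and $\lambda$-filtered colimits. We write $\Def(\K)$ for the full sub-2-category of $[\K,\Cat]$ on the 2-functors that preserve them. For the moment it may be large. A 2-natural transformation between $\Cat$-valued 2-functors is a \emph{surjection} if all its components are surjective on objects.

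\begin{prop}\label{prop:def}
The 2-category $\Def(\K)$ is $\lambda$-isoexact. Its $\lambda$-small limits are pointwise, and its covers are the pointwise retract equivalences.
\end{prop}

\begin{proof}
In $\Cat$, $\lambda$-small limits commute with limits and with $\lambda$-filtered colimits, which proves the claim on limits. Full faithfulness is expressed by finite limits, so it too is a pointwise condition.

Let $E\rightrightarrows F$ be an equivalence relation in $\Def(\K)$ with fully faithful projections, and let $q\co F\to Q$ be its pointwise coequaliser. By Lemma~\ref{lem:cat}, $q$ is a pointwise retract equivalence with kernel pair $E$. Consider a flexible limit $\{W,D\}$ in $\K$. By (F1), both $q_{\{W,D\}}$ and $\{W,qD\}$ are retract equivalences out of $F\{W,D\}\cong\{W,FD\}$. They have the same kernel pair, namely $E\{W,D\}\cong\{W,ED\}$. Hence the comparison $Q\{W,D\}\to\{W,QD\}$ is invertible. The same argument applies to $\lambda$-filtered colimits, so $Q\in\Def(\K)$.

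Thus $E$ is a kernel pair and has a fully faithful coequaliser. A cover is the coequaliser of its kernel pair, so it is isomorphic to some such $q$. Conversely, a pointwise retract equivalence is the pointwise coequaliser of its kernel pair. The stability conditions now follow from those in $\Cat$.
\end{proof}

A functor $d\co A\to A'$ is a \emph{discrete isofibration} if every isomorphism with domain $da$ lifts uniquely to an isomorphism with domain $a$. Equivalently, $A^{\mathbb I}\to A\times_{A'}A'^{\mathbb I}$ is invertible, where $\mathbb I$ is the free isomorphism. Hence discrete isofibrations are closed under limits and filtered colimits, and if $d$ and $dk$ are discrete isofibrations then so is $k$. A discrete isofibration that is an equivalence is bijective on objects, and so invertible.

\begin{lemma}\label{lem:saturation}
Let $F,G\in\Def(\K)$ and let $B\co\K\to\Cat$ be a 2-functor. Suppose that there are a pointwise retract equivalence $c\co B\to F$ and a pointwise discrete isofibration $d\co B\to G$, both 2-natural. Then $B\in\Def(\K)$.
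\end{lemma}

\begin{proof}
Let $k\co B\{W,D\}\to\{W,BD\}$ be the comparison at a flexible limit. Since $F$ and $G$ preserve the limit, we have $\{W,cD\}\circ k=c_{\{W,D\}}$ and $\{W,dD\}\circ k=d_{\{W,D\}}$. By (F1), the first equation shows that $k$ is an equivalence. The second shows that it is a discrete isofibration. So $k$ is invertible. The argument for $\lambda$-filtered colimits is the same.
\end{proof}

\section{Definable 2-categories}\label{sec:definable}

\subsection{Basics}
The next definition adapts that of~\cite{KR18}.

\begin{defi}
A full replete sub-2-category $\K$ of a locally $\lambda$-presentable 2-category $\LL$ is \emph{$\lambda$-definable in $\LL$} if it is closed under flexible limits, $\lambda$-filtered colimits and $\lambda$-pure subobjects. A 2-category is \emph{$\lambda$-definable} if it is equivalent to one of this form.
\end{defi}

For the rest of this section, let $\K$ be $\lambda$-definable in $\LL$. By (F3), $\K$ consists of the objects injective to a set $\HH$ of morphisms of $\LL_\lambda$, and $\K_0$ is $\mu$-accessible for some $\mu\ge\lambda$. Since powers by $[1]$ commute with $\mu$-filtered colimits, $\K$ is accessible as a 2-category. For $A\in\LL_\lambda$ we put
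\[
\wh A=\LL(A,-)|_{\K}\in\Def(\K).
\]

We shall use the small object argument in functorial form. Let $\Sigma X$ be the pushout of
\[
X\longleftarrow\coprod_{(C\to D)\in\HH}\LL_0(C,X)\cdot C\longrightarrow\coprod_{(C\to D)\in\HH}\LL_0(C,X)\cdot D,
\]
and let $R$ be the $\lambda$-th iterate of $\Sigma$, with unit $\eta\co1\to R$. The functor $R\co\LL_0\to\LL_0$ takes values in $\K$. It preserves $\lambda$-filtered colimits, because each $\LL_0(C,-)$ does. Every morphism from $X$ to an object of $\K$ extends along $\eta_X$. In particular, $\eta_M$ has a retraction when $M\in\K$.

The following is an instance of the fat small object argument of~\cite{MRV14}, whose proof we recall.

\begin{lemma}\label{lem:fat}
For $A\in\LL_\lambda$, the morphism $\eta_A$ is the colimit in $A/\LL_0$ of a $\lambda$-directed diagram of morphisms $A\to A_S$ such that:
\begin{enumerate}
\item $A\to A_S$ is the composite of a continuous chain in $\LL_\lambda$, of length less than $\lambda$, of pushouts of morphisms in $\HH$;
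\item every morphism from $A_S$ to an object of $\K$ extends along $A_S\to RA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta_A$ as the composite of a continuous chain $(Y_\beta)_{\beta\le\gamma}$ in which $Y_{\beta+1}$ is obtained by attaching one cell $(C_\beta\to D_\beta)\in\HH$ along some $g_\beta\co C_\beta\to Y_\beta$. We shall choose recursively sets $S_\beta\subseteq\beta$ of size less than $\lambda$, and factorisations of $g_\beta$ through objects $A_{S_\beta}$.

Call a set $S$ of ordinals \emph{closed} if $\beta\in S$ implies $S_\beta\subseteq S$. Each $S_\beta$ will be closed. For closed $S$, let $A_S$ be obtained from $A$ by attaching the cells $\beta\in S$, in increasing order, along $C_\beta\to A_{S_\beta}\to A_{S\cap\beta}$. A morphism $A_S\to Z$ is then a morphism $A\to Z$ with a family $(D_\beta\to Z)_{\beta\in S}$, subject to one equation for each $\beta\in S$, which involves only the indices in $S_\beta\cup\{\beta\}$. So $S\mapsto A_S$ is functorial, sends directed unions to colimits, and sends the ordinal $\beta$ to $Y_\beta$.

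Suppose the choices have been made below $\beta$. Each $\alpha<\beta$ lies in the closed set $S_\alpha\cup\{\alpha\}$, so $\beta$ is the $\lambda$-directed union of its closed subsets of size less than $\lambda$. As $C_\beta$ is $\lambda$-presentable, $g_\beta$ factors through $A_S$ for one of them, which we take as $S_\beta$. The same observation at $\gamma$ gives the required diagram and~(i). For~(ii), extend over the cells outside $S$ in increasing order.
\end{proof}

\subsection{Covering by representables}
The next lemma corresponds to the main step in Makkai's theorem~\cite[Theorem~5.1]{Mak90}; see also~\cite{For13,KR18}.

\begin{lemma}\label{lem:cover}
Let $B\in\LL_\lambda$ and let $\alpha\co F\to\wh B$ be a morphism of $\Def(\K)$. There are a morphism $h\co B\to A$ in $\LL_\lambda$ and a surjection $p\co\wh A\to F$ with $\alpha p=\wh h$. In particular, taking $B$ initial, every $F\in\Def(\K)$ receives a surjection from some $\wh A$.
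\end{lemma}

\begin{proof}
For $X\in\LL$, let $VX$ be the set of pairs $(b,z)$, with $b\co B\to X$ and $z\in\Ob F(RX)$, such that
\[
F(R\eta_X)z=F(\eta_{RX})z\qquad\text{and}\qquad\alpha z=\eta_Xb.
\]
The functor $V\co\LL_0\to\Set$ is a finite limit of functors preserving $\lambda$-filtered colimits, and so preserves them. For $M\in\K$, consider the natural function
\[
\Ob FM\longrightarrow VM,\qquad x\longmapsto(\alpha x,F(\eta_M)x).
\]
It is injective, since $\eta_M$ has a retraction $r$. Given $(b,z)\in VM$, put $x=(Fr)z$. Then $\alpha x=r\eta_Mb=b$ and
\[
F(\eta_M)x=F(Rr)F(\eta_{RM})z=F(Rr)F(R\eta_M)z=z.
\]
So the function is bijective, and $V$ extends $\Ob F$.

Consider the triples $i=(A,h,z)$ with $A$ in a skeleton of $\LL_\lambda$ and $(h,z)\in VA$. They form a set. By the Yoneda lemma and Lemma~\ref{lem:objects}, each determines a morphism $p_i\co\wh A\to F$ with $\alpha p_i=\wh h$. The $p_i$ are jointly surjective on objects, because $V$ preserves $\lambda$-filtered colimits. If no $p_i$ is a surjection, choose for each $i$ an object $x_i\in FM_i$ outside its image. The object $(x_i)_i$ of $F(\prod_iM_i)\cong\prod_iFM_i$ lies in the image of some $p_j$. Projecting to $M_j$ gives a contradiction.
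\end{proof}

\begin{cor}\label{cor:small}
The 2-category $\Def(\K)$ is small.
\end{cor}

\begin{proof}
Choose a surjection $p\co\wh A\to F$. A morphism $F\to G$ is determined by its value at $p(\eta_A)\in F(RA)$, and 2-cells are morphisms into $G^{[1]}$. So the hom-categories are small. Now apply Lemma~\ref{lem:cover} to the inclusion of the kernel pair of $p$ in $\wh A\times\wh A\cong\wh{A+A}$. This exhibits $\Ob F$ as the coequaliser of a pair $\Ob\wh B\rightrightarrows\Ob\wh A$ induced by a pair in $\LL_\lambda$. By Lemma~\ref{lem:objects}, that pair determines $F$ up to isomorphism.
\end{proof}

\subsection{Splitting surjections}

\begin{prop}\label{prop:split}
For every surjection $p\co G\to F$ in $\Def(\K)$, there is a morphism $d\co B\to G$ in $\Def(\K)$ such that $pd$ is a cover.
\end{prop}

\begin{proof}
\emph{A representable solution.} By (F4), there are $X_0\in\K$ and $x_0\in FX_0$ inducing a pointwise equivalence $\K(X_0,-)\to F$. By Lemma~\ref{lem:cover}, there are $X_1=RA$ and $x_1\in FX_1$ inducing a surjection $\K(X_1,-)\to F$. Choose $s\co X_0\to X_1$ and $\sigma\co(Fs)x_0\cong x_1$. Let $X$ be the iso-comma object of $s$ and $1_{X_1}$. Since $F$ preserves it, $(x_0,x_1,\sigma)$ is an object of $FX$, and it induces
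\[
u\co P=\K(X,-)\longrightarrow F.
\]
Both of the previous transformations factor through $u$, and the projection $X\to X_0$ is an equivalence. So $u$ is a pointwise retract equivalence. As $p_X$ is surjective on objects, there is $t\co P\to G$ with $pt=u$. However, $P$ need not preserve $\lambda$-filtered colimits.

\emph{Saturation.} Let $B'$ be the full sub-2-functor of the iso-comma object of $t$ and $1_G$ whose objects at $M$ are the triples
\[
(f,y,\theta),\qquad f\in PM,\quad y\in GM,\quad\theta\co tf\cong y,\quad p\theta=1.
\]
An arrow $(f,y,\theta)\to(f',y',\theta')$ is a pair $(h,k)$ with $k\theta=\theta'\circ th$. The projection $B'\to P$ is a pointwise retract equivalence. Hence so is $pd'$, where $d'\co B'\to G$ is the other projection.

Let $E$ be the full sub-2-functor of the kernel pair of $d'$ on the pairs $(b,b')$ for which some arrow $b\to b'$ is sent by $d'$ to an identity. Such an arrow is unique and invertible, since $pd'$ is fully faithful. So $E$ is an equivalence relation. Suppose that $i\co b\to b'$ and $j\co c\to c'$ are two such arrows. As $d'$ is faithful, arrows $\phi\co b\to c$ and $\phi'\co b'\to c'$ have the same image under $d'$ exactly when $\phi'=j\phi i^{-1}$. Thus the projections of $E$ are fully faithful. Let $B$ be the pointwise quotient of $B'$ by $E$, and let $d\co B\to G$ be induced by $d'$. By Lemma~\ref{lem:cat}, $pd$ is a pointwise retract equivalence.

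We claim that $d$ is a pointwise discrete isofibration. Take $(f,y,\theta)$ and an isomorphism $k\co y\to y'$. Choose $f'$ with $uf'=py'$, let $h\co f\to f'$ be the isomorphism with $uh=pk$, and put $\theta'=k\theta(th)^{-1}$. Then $p\theta'=1$, and $(h,k)\co(f,y,\theta)\to(f',y',\theta')$ lifts $k$. Lifts are unique in $BM$ because, by the definition of $E$, an arrow of $BM$ sent by $d$ to an identity is an identity. Lemma~\ref{lem:saturation} now gives $B\in\Def(\K)$, and $pd$ is a cover by Proposition~\ref{prop:def}.
\end{proof}

\section{Duality for isoexact 2-categories}\label{sec:duality}

\subsection{Barr's embedding}\label{sec:barr}
Let $\C$ be a small $\lambda$-isoregular 2-category, let $\LL=\Lex_\lambda(\C,\Cat)$, and write $yA=\C(A,-)$. Objects of $\LL$ preserve fully faithful morphisms. So $\Mod(\C)$ consists of the objects injective to
\[
\HH=\{\,yw\mid w\text{ a cover of }\C\,\}.
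\]
By (F1) and (F3), it is $\lambda$-definable in $\LL$. Evaluation defines a 2-functor
\[
J\co\C\to\Def(\Mod(\C)),\qquad JA\cong\wh{yA},
\]
which is $\lambda$-isoregular by Proposition~\ref{prop:def}.

\begin{lemma}\label{lem:complete}
Let $f\co B\to A$ be a morphism of $\C$ such that $Jf$ is a surjection. Then $fg$ is a cover for some $g$ in $\C$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:fat} to $yA$. Under the equivalence $\LL_\lambda\simeq\C\op$, the chains in that lemma become inverse chains of covers as in Definition~\ref{def:isoexact}. So the model $N=R(yA)$ is a $\lambda$-directed colimit of representables $yA_S$, and the object $\eta\in NA$ is represented by covers $w_S\co A_S\to A$. By hypothesis, $\eta$ has a preimage in $NB$, represented by some $g\co A_S\to B$. After enlarging $S$, we have $fg=w_S$.
\end{proof}

\begin{theo}\label{thm:barr}
For every small $\lambda$-isoregular 2-category $\C$, the 2-functor $J$ is fully faithful.
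\end{theo}

\begin{proof}
If $Jf=Jf'$, then $J$ inverts the equaliser of $f$ and $f'$. By Lemma~\ref{lem:complete}, a cover factors through that equaliser, so $f=f'$.

Let $\alpha\co JA\to JB$. Lemma~\ref{lem:cover}, applied to $(1,\alpha)\co JA\to J(A\times B)$, gives $w\co A'\to A$ and $g\co A'\to B$ such that $Jw$ is a surjection and $\alpha\circ Jw=Jg$. By Lemma~\ref{lem:complete}, after precomposing we may assume that $w$ is a cover. By the first paragraph, $g$ coequalises the kernel pair of $w$. So $g=fw$ for some $f$, and $\alpha=Jf$. Thus $J$ is bijective on morphisms $A\to B$. Replacing $B$ by $B^{[1]}$ gives the same for 2-cells.
\end{proof}

\begin{cor}\label{cor:completeness}
Let $\TT$ be an isoregular theory in the sense of~\cite{GT26}. An entailment $A\vdash B$ between formulas well formed over $\TT$ is derivable if it is valid in all models of $\TT$ in $\Cat$.
\end{cor}

\begin{proof}
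The syntactic 2-category $\Syn(\TT)$ is isoregular, and interpretation of formulas gives an equivalence $\Mod(\TT)\simeq\Mod(\Syn(\TT))$ \cite[Theorem~4.2.1]{GT26}. So $J$ inverts the inclusion $\{\bar x\mid A\wedge B\}\to\{\bar x\mid A\}$. By Theorem~\ref{thm:barr}, the inclusion is invertible in $\Syn(\TT)$, which means that $A\vdash B$ is derivable.
\end{proof}

\subsection{Conceptual completeness}

\begin{theo}\label{thm:makkai}
Let $\C$ be a small $\lambda$-isoregular 2-category.
\begin{enumerate}
\item For every $F\in\Def(\Mod(\C))$ there are $C\in\C$ and a cover $JC\to F$.
\item The 2-functor $J$ is an equivalence if and only if $\C$ is $\lambda$-isoexact.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{thm:barr}, we may regard $\C$ as a full sub-2-category of $\Def(\Mod(\C))$, closed under finite limits.

For part~(i), choose a surjection $p\co A\to F$ with $A\in\C$. By Proposition~\ref{prop:split}, there is $d\co B\to A$ such that $c=pd$ is a cover, although $B$ need not lie in $\C$. The projection $A\times_FB\to A$ is a surjection. Applying Lemma~\ref{lem:cover} to it, and then Lemma~\ref{lem:complete}, we obtain a cover $w\co A'\to A$ in $\C$ and a morphism $v\co A'\to B$ with $cv=pw$.

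Let $i\co I\to A'$, with $\theta\co dvi\cong wi$, be the iso-inserter of $dv,w\co A'\to A$. Then $I\in\C$. The 2-cell $p\theta$ is an automorphism of $cvi=pwi$. As $c$ is fully faithful, $p\theta=c\beta$ for a unique $\beta\co vi\Rightarrow vi$. Let $C\to I$ be the equifier of $d\beta$ and the identity. These are 2-cells between morphisms $I\to A$, so $C\in\C$. Since $c=pd$ is faithful, a component of $d\beta$ is an identity exactly when the corresponding component of $p\theta$ is one.

At a model $M$, the objects of $C$ are therefore the pairs $(a,\theta)$, where $a$ is an object of $A'$ at $M$ and $\theta\co dva\cong wa$ satisfies $p\theta=1$. The arrows $(a,\theta)\to(a',\theta')$ are the $f\co a\to a'$ with
\begin{equation}\label{eq:arrow}
wf=\theta'\circ dvf\circ\theta^{-1}.
\end{equation}
Let $q\co C\to F$ be the restriction of $cv=pw$. We check that $q_M$ is a retract equivalence.
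\begin{itemize}
\item It is faithful: $qf$ determines $vf$, hence $wf$ by~\eqref{eq:arrow}, hence $f$.
\item It is full. Given $g\co cva\to cva'$, let $h\co va\to va'$ satisfy $ch=g$, and let $f\co a\to a'$ satisfy $wf=\theta'\circ dh\circ\theta^{-1}$. Then $cvf=pwf=ch$. So $vf=h$, equation~\eqref{eq:arrow} holds, and $qf=g$.
\item It is surjective on objects. Given $x\in FM$, choose $b$ with $cb=x$ and $a$ with $wa=db$. Then $cva=cb$, so there is $h\co va\cong b$ with $ch=1$. The pair $(a,dh)$ is sent to $x$.
\end{itemize}

For part~(ii), necessity follows from Proposition~\ref{prop:def}. Suppose that $\C$ is $\lambda$-isoexact, and let $E$ be the kernel pair of a cover $q\co C\to F$ as above. By~(i), there is a cover $C'\to E$ with $C'\in\C$. The composite $C'\to E\rightarrowtail C\times C$ is an \textsc{ffk}-morphism of $\C$, so it factors in $\C$ as a cover followed by a monomorphism. As $J$ preserves this factorisation, $E$ is isomorphic to an object of $\C$. It is then an equivalence relation in $\C$ with fully faithful projections, hence the kernel pair of a cover $C\to Q$ in $\C$. This cover and $q$ have the same kernel pair, so $F\cong Q$.
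\end{proof}

For an isoregular theory $\TT$, part~(i) is a definability theorem. Every 2-functor $\Mod(\TT)\to\Cat$ that preserves flexible limits and filtered colimits is pointwise equivalent to the interpretation of a formula.

\subsection{The duality}

\begin{theo}\label{thm:recover}
For every $\lambda$-definable 2-category $\K$, evaluation $\K\to\Mod(\Def(\K))$ is an equivalence.
\end{theo}

\begin{proof}
Let $\K$ be $\lambda$-definable in $\LL$, with $\HH$ as in Section~\ref{sec:definable}. The 2-functor $j\co\LL_\lambda\op\to\Def(\K)$ given by $A\mapsto\wh A$ preserves $\lambda$-small limits. By (F2), restriction along $j$ defines $U\co\Mod(\Def(\K))\to\LL$, with $\LL(A,UN)\cong N\wh A$. Its composite with evaluation is isomorphic to the inclusion of $\K$. So it suffices to show that $U$ takes values in $\K$ and is fully faithful.

By Proposition~\ref{prop:split}, every model $N$ of $\Def(\K)$ sends surjections to functors that are surjective on objects. Since $\wh h$ is a surjection for each $h\in\HH$, we obtain $UN\in\K$.

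As $U$ preserves powers, we need only check full faithfulness on morphisms. Let $\phi\co Nj\to N'j$. By Lemma~\ref{lem:cover}, every object of $NF$ has the form $(Nx)a$, with $x\co\wh A\to F$ and $a\in N\wh A$. An extension of $\phi$ must send it to $(N'x)(\phi a)$. To see that this rule is well defined, suppose that $(Nx)a=(Nx')a'$, with $x'\co\wh{A'}\to F$. Lemma~\ref{lem:cover} gives $h\co A\to B$ and $h'\co A'\to B$ in $\LL_\lambda$ inducing a surjection $\wh B\to\wh A\times_F\wh{A'}$. So $(a,a')$ is the image of some $b\in N\wh B$, and
\[
(N'x)(\phi a)=N'(x\wh h)(\phi b)=N'(x'\wh{h'})(\phi b)=(N'x')(\phi a').
\]
The rule is natural in $F$. By Lemma~\ref{lem:objects}, $\phi$ extends uniquely to a morphism $N\to N'$.
\end{proof}

\begin{cor}\label{cor:duality}
The constructions $\Mod$ and $\Def$ give a dual biequivalence between:
\begin{itemize}
\item small $\lambda$-isoexact 2-categories, $\lambda$-isoregular 2-functors and 2-natural transformations;
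\item $\lambda$-definable 2-categories, 2-functors preserving flexible limits and $\lambda$-filtered colimits, and 2-natural transformations.
\end{itemize}
\end{cor}

\begin{proof}
Both constructions act by precomposition. They are well defined by Section~\ref{sec:barr}, Proposition~\ref{prop:def} and Corollary~\ref{cor:small}. The two evaluation 2-functors are 2-natural, and they are equivalences by Theorems~\ref{thm:makkai} and~\ref{thm:recover}.
\end{proof}

\section{Characterisation of 2-categories of models}\label{sec:char}

\subsection{Internal languages}
We use the syntax and semantics of~\cite[Section~3]{GT26}. A theory is built in stages, each adding entailments between formulas that are well formed over the earlier stages. A formula $(\exists y)B(x,y)$ is well formed once the side condition $\mathcal J_{\mathsf{mono}}(B)$, or else the two side conditions $\mathcal J_{\mathsf{faithful}}(B)$ and $\mathcal J_{\mathsf{full\text{-}id}}(B)$, can be derived. These express that the projection $\br B\to\br X$ is a monomorphism or an \textsc{ffk}-morphism, respectively~\cite[Lemma~3.3.5]{GT26}. The formula is interpreted by the image of that projection.

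For uncountable $\lambda$, a \emph{$\lambda$-ary isoregular theory} is defined in the same way. Arities are now $\lambda$-presentable categories, while lists of arguments, contexts, conjunctions and blocks of quantified variables have size less than $\lambda$. Rather than fix an infinitary calculus, we require side conditions to hold in all $\Cat$-valued models of the earlier stages. Any sound calculus would serve equally well, since the theories in Proposition~\ref{prop:internal} list their side conditions as axioms. By an $\omega$-ary theory we mean an isoregular theory exactly as in~\cite{GT26}.

\begin{prop}\label{prop:theory}
For every $\lambda$-ary isoregular theory $\TT$, the 2-category $\Mod(\TT)$ is $\lambda$-definable.
\end{prop}

\begin{proof}
The structures for the language of $\TT$ are the models of a sketch with $\lambda$-small limits. So they form a locally $\lambda$-presentable 2-category $\LL$, on which the interpretations of sorts and relation symbols preserve limits and $\lambda$-filtered colimits. We argue by induction on stages.

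Suppose that the models of the earlier stages form a $\lambda$-definable $\K\subseteq\LL$. Formulas are interpreted by $\lambda$-small limits and images of \textsc{ffk}-morphisms. By Proposition~\ref{prop:def}, each well-formed formula therefore defines an object of $\Def(\K)$. A new axiom thus says of $M\in\K$ that $m_M$ is invertible, for some monomorphism $m\co F\to G$ of $\Def(\K)$. This condition is stable under flexible limits.

By Lemma~\ref{lem:cover}, choose a surjection $\wh A\to G$, and then $h\co A\to B$ and a surjection $\wh B\to F\times_G\wh A$ over $\wh h$. Then $m_M$ is surjective on objects if and only if $M$ is injective to $h$. The same applies to $m^{[1]}$. So the axiom amounts to injectivity to two morphisms of $\LL_\lambda$, and we conclude by (F3).
\end{proof}

\begin{prop}\label{prop:internal}
For every small $\lambda$-isoregular 2-category $\C$, there is a $\lambda$-ary isoregular theory $\TT_\C$ such that $\Mod(\TT_\C,\E)\simeq\IsoReg_\lambda(\C,\E)$ for every $\lambda$-isoregular $\E$.
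\end{prop}

\begin{proof}
Take a sort $S_A$ for each object $A$, a function symbol $f\co S_A\to S_B$ for each morphism $f\co A\to B$, and a function symbol $\alpha\co S_A\to S_B^{[1]}$ for each 2-cell $\alpha\co f\Rightarrow f'\co A\to B$. The first stage consists of the well-typed instances of
\begin{gather*}
1_A(x)=x,\qquad(gf)(x)=g(f(x)),\qquad\mathsf{dom}(\alpha(x))=f(x),\qquad\mathsf{cod}(\alpha(x))=f'(x),\\
1_f(x)=\mathsf{id}_{f(x)},\qquad(g\alpha h)(x)=g^{[1]}(\alpha(h(x))),\\
(x\co S_A,\ z\co S_B^{[2]})\quad\mathsf{fst}(z)=\alpha(x),\ \mathsf{snd}(z)=\beta(x)\ \vdash\ \mathsf{comp}(z)=(\beta\cdot\alpha)(x).
\end{gather*}
Its 2-category of models in $\E$ is $[\C,\E]$.

Next, let $P$ be a $\lambda$-small product, an equaliser of a pair $(f,g)$, or a power by $[1]$ in $\C$. Let $\bar t(x)$, for $x\co S_P$, be the tuple of terms given by the projections, the equalising morphism, or the universal 2-cell, respectively. Let $\varphi(\bar y)$ be $f(y)=g(y)$ in the second case and $\top$ otherwise. Add, in this order,
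\[
\bar t(x)=\bar y,\ \bar t(x')=\bar y\ \vdash\ x=x'\qquad\text{and}\qquad\varphi(\bar y)\ \vdash\ (\exists x)\ \bar t(x)=\bar y.
\]
The first axiom is the side condition for the second. Together they say that the comparison $\br{S_P}\to\br\varphi$ is invertible, that is, that the limit is preserved.

Finally, for each cover $q\co A\to B$, let $\psi(y,x)$ be the formula $q(x)=y$. Add $\mathcal J_{\mathsf{faithful}}(\psi)$, then $\mathcal J_{\mathsf{full\text{-}id}}(\psi)$, and then $\vdash(\exists x)\psi$. At each step the preceding axioms supply the side conditions. The three axioms say that $\br q$ is an \textsc{ffk}-morphism whose image is all of $\br{S_B}$, that is, a cover.
\end{proof}

\subsection{Reduced idempotents}
Let $\K$ be a category with products and $\lambda$-filtered colimits. For a proper filter $\F$ on a set, closed under intersections of fewer than $\lambda$ members, the \emph{reduced power} of $M\in\K$ is
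\[
M^\F=\colim_{P\in\F}M^P.
\]
This is functorial in $M$, and the diagonals induce a natural morphism $\delta_M\co M\to M^\F$.

\begin{defi}\label{def:red}
A \emph{reduced idempotent} is a morphism $g\co M\to M^\F$, for some such $\F$, satisfying
\[
g^\F\circ g=(\delta_M)^\F\circ g.
\]
A \emph{splitting} of $g$ is a pair $e\co E\to M$, $r\co M\to E^\F$ with $re=\delta_E$ and $e^\F r=g$.
\end{defi}

For the filter on a one-point set, these are the usual notions. It is well known that purity can be tested by reduced powers. The next result uses this to show that closure under pure subobjects does not depend on the chosen embedding.

\begin{prop}\label{prop:pure}
Let $\K$ be a full replete subcategory of a locally $\lambda$-presentable category $\LL$, closed under products and $\lambda$-filtered colimits. The following conditions are equivalent:
\begin{enumerate}
\item $\K$ is closed in $\LL$ under $\lambda$-pure subobjects,
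\item every reduced idempotent of $\K$ splits in $\K$.
\end{enumerate}
\end{prop}

\begin{proof}
For $A\in\LL_\lambda$ we have $\LL(A,X^\F)\cong\LL(A,X)^\F$. It follows that $(-)^\F$ preserves equalisers and that $\delta_X$ is a monomorphism. Moreover, $\delta_X$ is $\lambda$-pure: if $\delta_Xa=bu$, with $u$ in $\LL_\lambda$ and $b$ represented by a family $(b_i)$, then $a=b_iu$ for all $i$ in some member of $\F$.

If $(e,r)$ is a splitting of $g$ in $\LL$, then $e$ is the equaliser of $\delta_M$ and $g$. Indeed, $e$ is a monomorphism because $\delta_E$ is one, and $ge=e^\F\delta_E=\delta_Me$. Suppose that $m\co A\to M$, with $A\in\LL_\lambda$, satisfies $\delta_Mm=gm=e^\F rm$. Representing $rm$ by a family $(m_i)$, we obtain $m=em_i$ for some $i$. This suffices, as $\LL_\lambda$ is a strong generator.

For (i)~$\Rightarrow$~(ii), let $g\co M\to M^\F$ be a reduced idempotent in $\K$, and let $e\co E\to M$ be the equaliser of $\delta_M$ and $g$ in $\LL$. Then $e^\F$ is the equaliser of $(\delta_M)^\F$ and $g^\F$, so $g=e^\F r$ for some $r$. From $e^\F re=\delta_Me=e^\F\delta_E$ we obtain $re=\delta_E$. Since $\delta_E$ is $\lambda$-pure, so is $e$, and hence $E\in\K$.

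For (ii)~$\Rightarrow$~(i), let $e\co E\to M$ be $\lambda$-pure with $M\in\K$. Write $e$ as the colimit of morphisms $e_i\co A_i\to B_i$ of $\LL_\lambda$ over a $\lambda$-directed poset $I$, with coprojections $a_i\co A_i\to E$. By purity, there are $r_i\co B_i\to E$ with $r_ie_i=a_i$. Let $\F$ be the filter generated by the sets ${\uparrow}i=\{j\mid j\ge i\}$. The morphisms $B_i\to E^{{\uparrow}i}$ with components $B_i\to B_j\xrightarrow{r_j}E$ are natural in $i$. Their colimit $r\co M\to E^\F$ satisfies $re=\delta_E$. Put $g=e^\F r$. Then $ge=\delta_Me$, so
\[
g^\F g=(ge)^\F r=(\delta_Me)^\F r=(\delta_M)^\F g.
\]
Thus $g$ is a reduced idempotent of $\K$, split in $\LL$ by $(e,r)$. By~(ii) it also splits in $\K$. Both splittings are equalisers of the same pair in $\LL$, so $E\in\K$.
\end{proof}

\subsection{The characterisation theorem}

\begin{defi}\label{def:ml}
Let $\K$ have flexible limits and $\lambda$-filtered colimits. An object $X\in\K$ is \emph{Mittag-Leffler} if $\K(X,-)$ is the pointwise limit of an inverse system $(F_i)_{i\in I}$ in $\Def(\K)$, indexed by a $\lambda$-directed poset, in such a way that every projection $\pi_i\co\K(X,-)\to F_i$ is a surjection.
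\end{defi}

Every $\lambda$-presentable object is Mittag-Leffler. The notion abstracts the special models used in~\cite{Mak90} and the strictly Mittag-Leffler, or strictly atomic, modules discussed in~\cite{Pre21}. The use of reduced products in the next proof also follows Makkai.

\begin{lemma}\label{lem:support}
For $X$ as in Definition~\ref{def:ml} and $G\in\Def(\K)$, composition with the projections induces an isomorphism
\[
\colim_{i\in I}\ \Def(\K)(F_i,G)\longrightarrow GX,
\]
and each functor $\Def(\K)(F_i,G)\to GX$ is a monomorphism.
\end{lemma}

\begin{proof}
Replacing $G$ by $G^{[1]}$ reduces the claims on arrows to those on objects. Injectivity follows from Lemma~\ref{lem:objects}, since the $\pi_i$ are surjections. For surjectivity, let $x\in GX$. By the same lemma, it suffices to find $i$ such that $\pi_if=\pi_ig$ implies $(Gf)x=(Gg)x$, for all $f,g\co X\to M$.

Suppose there is no such $i$. For each $i$, choose $f_i,g_i\co X\to M_i$ with $\pi_if_i=\pi_ig_i$ and $(Gf_i)x\ne(Gg_i)x$. These families induce morphisms
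\[
f,g\co X\longrightarrow\colim_{k\in I}\prod_{i\ge k}M_i.
\]
We have $\pi_kf_i=\pi_kg_i$ whenever $i\ge k$, and $F_k$ preserves products. So $\pi_kf=\pi_kg$ for every $k$, and hence $f=g$. Since $G$ preserves products and $\lambda$-filtered colimits, it follows that $(Gf_i)x=(Gg_i)x$ for all sufficiently large $i$. This is a contradiction.
\end{proof}

\begin{theo}\label{thm:main}
For a locally small 2-category $\K$, the following conditions are equivalent:
\begin{enumerate}
\item $\K\simeq\Mod(\TT)$ for a $\lambda$-ary isoregular theory $\TT$,
\item $\K\simeq\Mod(\C)$ for a small $\lambda$-isoregular 2-category $\C$,
\item $\K$ is $\lambda$-definable,
\item $\K$ has the following properties:
\begin{enumerate}[(a)]
\item it has flexible limits and $\lambda$-filtered colimits,
\item it is the closure under $\lambda$-filtered colimits of a set of Mittag-Leffler objects,
\item reduced idempotents split in $\K_0$.
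\end{enumerate}
\end{enumerate}
In~(ii) one can take $\C$ to be $\lambda$-isoexact, and then $\C\simeq\Def(\K)$.
\end{theo}

\begin{proof}
The implications (ii)~$\Rightarrow$~(i)~$\Rightarrow$~(iii) are Propositions~\ref{prop:internal} and~\ref{prop:theory}. The implication (iii)~$\Rightarrow$~(ii) and the last claim follow from Corollary~\ref{cor:duality}.

For (iii)~$\Rightarrow$~(iv), let $\K$ be $\lambda$-definable in $\LL$. Property~(a) is clear and~(c) is Proposition~\ref{prop:pure}. For $A\in\LL_\lambda$, Lemma~\ref{lem:fat} gives $\K(RA,-)\cong\lim_S\wh{A_S}$ with surjective projections, so $RA$ is Mittag-Leffler. Write $M\in\K$ as a $\lambda$-filtered colimit of objects $A_i\in\LL_\lambda$. Then $M$ is a retract of $RM\cong\colim_iRA_i$. The splitting of an idempotent is a $\lambda$-filtered colimit, so~(b) follows.

For (iv)~$\Rightarrow$~(iii), let $\G$ be a set as in~(b), and choose a system $(F_i)$ for each $X\in\G$. Let $\A$ be the full sub-2-category of $\Def(\K)$ on the members of these systems. Its hom-categories are small by Lemma~\ref{lem:support}. Evaluation $\iota\co\K\to[\A,\Cat]$ preserves flexible limits and $\lambda$-filtered colimits. For $X\in\G$, Lemma~\ref{lem:support} gives $\iota X\cong\colim_i\A(F_i,-)$. Hence the action of $\iota$ on hom-categories is the canonical functor
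\[
\K(X,M)\longrightarrow[\A,\Cat](\iota X,\iota M)\cong\lim_iF_iM,
\]
which is invertible for all $M$. The objects $X$ for which this action is invertible for all $M$ are closed under $\lambda$-filtered colimits. So $\iota$ is fully faithful by~(b). By~(c) and Proposition~\ref{prop:pure}, its replete image is closed under $\lambda$-pure subobjects.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Accessible 2-categories}
We use twice the following observation. Let $\LL$ be locally $\lambda$-presentable, let $\mathcal P\subseteq\LL_\lambda$ be full, and suppose that every morphism from an object of $\LL_\lambda$ to $N$ factors through an object of $\mathcal P$. Then $\mathcal P_0/N$ is $\lambda$-filtered and final in $(\LL_\lambda)_0/N$, so $N$ is a $\lambda$-filtered colimit of objects of $\mathcal P$.

\begin{cor}\label{cor:acc}
Every $\lambda$-accessible 2-category with flexible limits is equivalent to $\Mod(\TT)$ for a $\lambda$-ary isoregular theory $\TT$. Hence a 2-category is accessible with flexible limits if and only if it has this form for some $\lambda$.
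\end{cor}

\begin{proof}
Such a $\K$ embeds fully in $\LL=[\K_\lambda\op,\Cat]$, preserving limits and $\lambda$-filtered colimits, and its objects are $\lambda$-filtered colimits of representables. Let $m\co N\to M$ be $\lambda$-pure with $M\in\K$. For $a\co A\to N$ with $A\in\LL_\lambda$, the composite $ma$ factors through a representable. By purity, so does $a$. Thus $N\in\K$, so $\K$ is $\lambda$-definable and Theorem~\ref{thm:main} applies. Conversely, $\lambda$-definable 2-categories are accessible with flexible limits.
\end{proof}

We also obtain a counterpart of Hu's duality~\cite{Hu92}, of the kind sought in~\cite[Section~4.5]{Ten23}. Call $P\in\C$ \emph{projective} if $\C(P,-)$ preserves covers.

\begin{cor}
Under Corollary~\ref{cor:duality}, the $\lambda$-accessible 2-categories with flexible limits correspond to the small $\lambda$-isoexact 2-categories in which every object is the codomain of a cover that factors through a projective.
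\end{cor}

\begin{proof}
Suppose that $\C$ has this property. For $P$ projective, $yP$ is a $\lambda$-presentable model. If a cover of $A$ factors through $P$, then every morphism from $yA$ to a model factors through $yP$. So $\Mod(\C)$ is $\lambda$-accessible by the observation above.

Conversely, let $\K$ be $\lambda$-accessible with flexible limits, and let $F\in\Def(\K)$. By Lemma~\ref{lem:cover}, there is a surjection $\K(RA,-)\to F$. The corresponding object of $F(RA)$ comes from $FX$ for some $X\in\K_\lambda$, which gives a surjection $\K(X,-)\to F$ in $\Def(\K)$. Its domain is projective by the Yoneda lemma, and a cover factors through it by Proposition~\ref{prop:split}.
\end{proof}

\subsection{Ordinary definable categories}
Following~\cite{KR18}, a category is \emph{weakly definable} if it is equivalent to a full subcategory of a locally finitely presentable category closed under products and filtered colimits. It is \emph{definable} if the subcategory can be chosen to be closed also under pure subobjects. Define Mittag-Leffler objects of an ordinary category as in Definition~\ref{def:ml}, with $\lambda=\omega$, using $\Set$-valued functors that preserve products and filtered colimits.

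\begin{theo}\label{thm:ordinary}
A locally small category is definable if and only if it has products and filtered colimits, it is the closure under filtered colimits of a set of Mittag-Leffler objects, and its reduced idempotents split.
\end{theo}

\begin{proof}
The proof of (iii)~$\Leftrightarrow$~(iv) in Theorem~\ref{thm:main} applies with $\Set$ in place of $\Cat$ and products in place of flexible limits. Indeed, the construction of $R$, Lemma~\ref{lem:fat} and Proposition~\ref{prop:pure} concern only ordinary categories, and products are the only limits used in the proof of Lemma~\ref{lem:support} for sets of objects.
\end{proof}

\subsection{Counterexamples}
For a category $\A$, let $\ch\A$ be the 2-category with underlying category $\A$ and exactly one 2-cell between any two parallel morphisms. It has the same conical limits and colimits as $\A$. Its inserters and equifiers are identities, its powers are products indexed by sets of objects, and all its morphisms are fully faithful. In particular, $\ch\A$ is isoregular when $\A$ is regular, and it has flexible limits when $\A$ has products and split idempotents.

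Let $\lambda=\omega$. The real interval $[0,1]$, regarded as a 2-category with only identity 2-cells, satisfies (a) and~(c). It is not weakly definable~\cite[Section~2.3]{KR18}, so (b) cannot be omitted from Theorem~\ref{thm:main}. Nor can~(c).

\begin{es}\label{ex:weak}
Let $\LL=[\omega_1\op,\Set]$. Call a morphism $1\to M$ a \emph{branch} of $M$, and let $\K$ consist of the $M$ in which every element lies on a branch. This is a small injectivity class, hence accessible. It is closed under products and filtered colimits, hence weakly definable.

Every $M\in\K$ is a quotient of a coproduct of copies of $1$. So it is a filtered colimit of objects $X\in\K$ presented by finitely many branches $b_i$ and finitely many relations $b_i(\alpha)=b_j(\alpha)$. For $\beta$ above all the levels in these relations, let $X_\beta$ be the finitely presentable object with generators $b_i(\beta)$ and the same relations. Then $X=\colim_\beta X_\beta$, and every morphism from $X_\beta$ to an object of $\K$ extends to $X$. Thus $X$ is Mittag-Leffler, and~(b) holds.

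Now let $E(\alpha)$ be the set of injections $\alpha\to\mathbb N$ whose image has infinite complement. This is a classical example of an inverse system of non-empty sets with surjective transition maps and no branch, so $E\notin\K$. Attaching a new branch through each element gives an inclusion $E\to M$ with $M\in\K$. It is the directed colimit of the inclusions obtained by attaching finitely many of these branches up to some countable level. Each of those splits, because the transition maps of $E$ are surjective. Hence $E\to M$ is pure.

By Proposition~\ref{prop:pure}, some reduced idempotent of $\K$ does not split. So $\K$ is weakly definable but not definable, under any embedding. Likewise, $\ch\K$ is an accessible 2-category satisfying (a) and~(b) that is not the 2-category of models of any finitary isoregular theory.
\end{es}

Finally, the condition on inverse chains in Definition~\ref{def:isoexact} cannot be weakened to stability of covers under $\lambda$-small products.

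\begin{es}\label{ex:towers}
Let $\lambda=\omega_1$, and let $\mathcal T$ be the category of towers $X_0\leftarrow X_1\leftarrow\cdots$ of countable sets. Let $\mathcal W$ be the class of monomorphisms $X\to Y$ for which $\lim X\to\lim Y$ is bijective. It is closed under composition and countable coproducts. It is also closed under pushouts, since a pushout does not change $Y\setminus X$, and a compatible sequence that leaves a subtower stays outside it.

Thus $\mathcal W$ generates a topology on $\mathcal T\op$. This topology is subcanonical, because a monomorphism of towers is the equaliser of its cokernel pair. A morphism of sheaves is an epimorphism exactly when each section of its codomain lifts along a single morphism of $\mathcal W$. Since $\mathcal W$ is closed under countable wide pushouts, countable products of epimorphisms of sheaves are epimorphisms.

Let $T_n$ have one point in each level $\le n$ and be empty above, and let $T_\omega=\colim_nT_n$. The morphisms $yT_{n+1}\to yT_n$ of representable sheaves are epimorphisms, and their limit is $yT_\omega$. No morphism $T_0\to Y$ of $\mathcal W$ factors through $T_\omega$, since $\lim Y$ is empty. So the image $I$ of $yT_\omega\to yT_0$ is a proper subobject.

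Let $\A$ be a small full subcategory of sheaves that contains the representables and is closed under countable limits and images. Then $\C=\ch\A$ is isoregular, it has countable limits, and its covers are stable under countable products. A 2-functor $\C\to\Cat$ preserving countable limits and covers sends $yT_\omega\to yT_0$ to a retract equivalence, by Lemma~\ref{lem:cat}. It therefore inverts $I\to yT_0$. So evaluation at these 2-functors is not conservative, and hence not fully faithful.
\end{es}

\section{Directions for future work}

\subsubsection*{Fixed languages}
Theorem~\ref{thm:main} axiomatises $\K$ in the language of $\Def(\K)$. When $\K$ is given as a class of structures, we have not addressed when an isoregular axiomatisation exists in the original language.

\subsubsection*{Other bases of enrichment}
Lemma~\ref{lem:cover} and the intrinsic characterisation make little use of $\Cat$. Proposition~\ref{prop:split}, however, depends on the existence of discrete isofibrations. A substitute for them would be needed to obtain a similar duality for simplicially enriched categories with flexible limits.

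\end{document}
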